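\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\C}{\mc{C}}
\newcommand{\D}{\mc{D}}
\newcommand{\M}{\mc{M}}
\newcommand{\N}{\mc{N}}
\newcommand{\X}{\mc{X}}
\newcommand{\tens}{\boxtimes_{\mc{C}}}
\newcommand{\Bf}{\mc{B}_{\mathrm{fin}}}
\newcommand{\BG}{\mc{B}_{\mathrm{Gr}}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Mod}{\textrm{-}\mathrm{Mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Monoidal $2$-structure of bimodule categories without rigidity}
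\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenough showed that bimodule categories over a finite tensor category form a monoidal $2$-category under the relative tensor product. We determine exactly when this remains true for three larger classes of monoidal categories. For modules over a finite-dimensional bialgebroid, it holds if and only if the category consists of the bimodules over a generating algebra in a finite monoidal category whose projective objects have duals. For an arbitrary small linear monoidal category acting on Grothendieck categories, it holds if and only if the Karoubi envelope is rigid. For modules over a bialgebra of any dimension, it holds if and only if the bialgebra is a Hopf algebra with a nonzero integral.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

Let $k$ be any field. By \cite[Theorem 1.1]{G}, the bimodule categories over a finite tensor category $\C$ form a monoidal $2$-category under $\tens$. Constructions of this product are given in \cite{ENO,DN,DSPS}. The coherence part of the theorem is now available in full generality: the locally presentable bimodule categories over any locally presentable monoidal category form a monoidal $2$-category \cite{JFS,BJS}. What depends on $\C$ is whether the product of two \emph{abelian} bimodule categories is again abelian.

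Write $\BG(\C)$ for the $2$-category of $\C$-bimodule categories which are Grothendieck abelian. For finite $\C$, write $\Bf(\C)$ for the $2$-category of finite bimodule categories. We say that one of these \emph{is monoidal} if it is closed under $\tens$, in which case it inherits a monoidal structure with unit $\C$. Tensor products and actions are only assumed to be right exact.

Following \cite{BJS}, call $\C$ \emph{cp-rigid} if it has enough compact projective objects and these have left and right duals. This is the known sufficient condition. It implies that $\Bf(\C)$ is monoidal when $\C$ is finite (see \cite{BJS,DS}; such categories are called \emph{pre-multitensor} in \cite{DS}). Grothendieck categories over a rigid symmetric base of this kind are treated in \cite[\S2.2]{St}. It is remarked in \cite{DSZ} that relative products should not be expected to exist without some hypothesis. We give conditions which are both necessary and sufficient.

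By a \emph{fiber functor} on a finite monoidal category we mean an exact faithful monoidal functor to the finite-dimensional bimodules over some finite-dimensional algebra, not necessarily semisimple. The categories admitting one are the categories of modules over finite-dimensional bialgebroids \cite[Theorem 5.5]{Sz}. They include all finite cp-rigid categories and all finite categories with exact tensor product (Remark \ref{rem:fiber}). In \S\ref{sec:finite} we prove

\begin{thm}\label{thm:finite}
Let $\C$ be a finite monoidal category with right exact tensor product which admits a fiber functor. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Bf(\C)$ is monoidal.
\item[(b)] $\BG(\C)$ is monoidal.
\item[(c)] $\M\tens\N$ is abelian for every finite right module category $\M$ and every finite left module category $\N$.
\item[(d)] $\C$ is monoidally equivalent to the category ${}_T\D_T$ of bimodules over an algebra $T$ in a finite cp-rigid category $\D$, where the unit of $\D$ is a quotient of $X\otimes T\otimes Y$ for some $X,Y\in\D$. Here $T,X,Y$ have finite length.
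\end{enumerate}
\end{thm}

Thus what has to be cp-rigid is a Morita dual of $\C$. The category $\C$ itself need not be (Example \ref{ex:good}), and the condition on $T$ cannot be omitted (Example \ref{ex:bad}).

In \S\ref{sec:day} we treat a class with no finiteness or fiber functor assumption.

\begin{thm}\label{thm:day}
Let $\C$ be a monoidal category with enough compact projective objects, and suppose that these are closed under $\otimes$. Then $\BG(\C)$ is monoidal if and only if $\C$ is cp-rigid. If $\C$ is finite, the same holds for $\Bf(\C)$.

In particular, let $\mc{A}$ be any small $k$-linear monoidal category. The Grothendieck $\mc{A}$-bimodule categories form a monoidal $2$-category under $\boxtimes_{\mc{A}}$ if and only if the additive Karoubi envelope of $\mc{A}$ is rigid.
\end{thm}

Modules over an infinite-dimensional bialgebra belong to neither class. For them the answer, found in \S\ref{sec:hopf}, is different again.

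\begin{thm}\label{thm:hopf}
Let $H$ be a bialgebra over $k$, of any dimension. Then $\BG(H\Mod)$ is monoidal if and only if $H$ is a Hopf algebra with a nonzero integral $H\to k$.
\end{thm}

The necessity statements are the main new content. All three start from the following result, proved in \S\ref{sec:glue}.

\begin{thm}\label{thm:strong}
Let $\C$ be a monoidal category with enough compact projective objects.
\begin{enumerate}
\item If $\BG(\C)$ is monoidal, then every cocontinuous lax or oplax module functor between module categories with enough compact projective objects is strong.
\item If $\C$ is finite and satisfies condition \textup{(c)} of Theorem \ref{thm:finite}, then every right exact lax or oplax module functor between finite module categories is strong.
\end{enumerate}
\end{thm}

Rigidity is well known to make lax module functors strong. The idea of using this property in the other direction, to detect duals and antipodes, appears in \cite{SZ}. Theorem \ref{thm:strong} derives the property from abelianness of tensor products alone.

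One case is not settled here. For a finite $\C$ which has no fiber functor, and whose projective objects are not closed under $\otimes$, we obtain a necessary condition (Theorem \ref{thm:strong}) and a sufficient one (Proposition \ref{prop:split}), but no classification.

\section{Preliminaries}

\subsection{Module categories}
All categories and functors are $k$-linear, and $\Vect$ is the category of all vector spaces. We work with locally presentable categories, apart from a few which are visibly small or opposite to a locally presentable one. Tensor products and actions are cocontinuous in each variable, and actions are written as juxtaposition. We write $\Fun$ for cocontinuous functors and $\Fun_\C$ for cocontinuous module functors. Monoidal categories are assumed nonzero.

A category with enough compact projective objects is the category of functors $\mc{P}^{op}\to\Vect$ for a small category $\mc{P}$. We call it a \emph{presheaf category}. If $\N$ is one, then so is $\N^\vee=\Fun(\N,\Vect)$, and $\N^{\vee\vee}\simeq\N$. A left action on $\N$ gives a right action $(\lambda c)(n)=\lambda(cn)$ on $\N^\vee$.

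We identify a finite abelian category with its ind-completion $A\Mod$, where $\dim A<\infty$. Right exact functors between finite categories then become the cocontinuous functors preserving finite length, which we call \emph{finite}. In a finite monoidal or module category all structure functors are required to be finite, and so are the $1$-cells of $\Bf(\C)$.

A \emph{lax} module functor has coherent structure maps $cF(x)\to F(cx)$. An \emph{oplax} one has maps $F(cx)\to cF(x)$. Either is \emph{strong} if these maps are invertible, and ``module functor'' alone means strong. The right adjoint of a module functor is lax and the left adjoint is oplax. If the adjoint is strong, then the unit and counit are module transformations \cite{K}.

\subsection{The relative tensor product}
The category $\M\tens\N$ is universal for balanced functors out of $\M\times\N$ which are cocontinuous in each variable. It is locally presentable, and it is generated under colimits by the objects $m\tens n$. The universal property holds for all cocomplete targets (see \cite[\S4.8.1]{Lu}). Since $\Fun(\X,\Vect^{op})\simeq\X^{op}$ for locally presentable $\X$, we obtain
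\begin{equation}\label{eq:bal}
(\M\tens\N)^{op}\simeq\Fun_\C\bigl(\N,\Fun(\M,\Vect^{op})\bigr).
\end{equation}
If $\M$ and $\N$ are Grothendieck, then so is $\M\boxtimes\N$ \cite{LRS}.

\begin{remark}\label{rem:lfp}
Let $\C,\M,\N$ be finite. By \eqref{eq:bal}, an object of $\M\tens\N$ is a contravariant balanced functor from pairs of finite length objects to $\Vect$, left exact in each variable. Kernels and filtered colimits of such functors are computed pointwise. Hence $\M\tens\N$ is Grothendieck as soon as it is abelian. Also $m\tens n$ is compact for $m,n$ of finite length. So when the products are finite categories, finite actions and finite functors induce finite ones on them.

Suppose a small abelian category $\mc{E}$ is universal for right exact balanced functors into abelian categories, as in \cite{G}. Taking the target $\Vect^{op}$ gives $\mathrm{Ind}\,\mc{E}\simeq\M\tens\N$ (compare \cite{LF}). Thus if condition (c) fails, some relative Deligne product does not exist at all.
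\end{remark}

\subsection{Recognizing Grothendieck and finite categories}

\begin{lem}\label{lem:coeq}
Let $G$ be an endofunctor of an additive category and let $\varepsilon:G\to\id$ be natural, with each $\varepsilon_x$ a cokernel. Then $\varepsilon_x$ is the coequalizer of $G\varepsilon_x$ and $\varepsilon_{Gx}$.
\end{lem}

\begin{proof}
By naturality $\varepsilon_x$ coequalizes the pair. Write $\varepsilon_x=\coker(a:w\to Gx)$. If $h\circ G\varepsilon_x=h\varepsilon_{Gx}$, then $ha\varepsilon_w=h\varepsilon_{Gx}\circ Ga=h\circ G(\varepsilon_xa)=0$. Hence $ha=0$.
\end{proof}

The next lemma is a relative of Stefanich's theorem that dualizable categories are Grothendieck \cite{St}. Its first two steps are modeled on the axioms for ind-abelian categories in \cite{Sc}.

\begin{lem}\label{lem:retract}
Let $\sigma:\X\to\mc{Y}$ and $\tau:\mc{Y}\to\X$ be cocontinuous, with $\mc{Y}$ Grothendieck. Suppose $\varepsilon:\tau\sigma\to\id$ is natural and each $\varepsilon_x$ is a cokernel. Then $\X$ is Grothendieck and $\sigma$ is faithful.
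\end{lem}

\begin{proof}
Put $G=\tau\sigma$. Faithfulness holds because each $\varepsilon_x$ is epic. Note that $\X$ has kernels and cokernels, and that $\sigma,\tau$ preserve epimorphisms.

First we show that an epimorphism $f:x\to y$ is the cokernel of its kernel. Let $h:x\to t$ vanish on $\ker f$. Write $\sigma f=\coker(w\to\sigma x)$, so that $Gf=\coker(\tau w\to Gx)$. The composite $\tau w\to Gx\to x$ is killed by $f$, hence by $h$. So $h\varepsilon_x=h'\circ Gf$ for some $h'$. By naturality,
\[
h'\circ G\varepsilon_y\circ GGf=h\varepsilon_x\circ G\varepsilon_x=h\varepsilon_x\varepsilon_{Gx}=h'\varepsilon_{Gy}\circ GGf.
\]
Since $GGf$ is epic, Lemma \ref{lem:coeq} gives $h'=h''\varepsilon_y$. Then $h=h''f$.

Next let $f:x\to y$ be arbitrary. Write $f=mf'$, where $m:z\to y$ is the kernel of $\coker f$. The cokernel of $\sigma f$ kills $\sigma m$. So there are an epimorphism $e:w\to\sigma z$ and a morphism $h:w\to\sigma x$ with $\sigma f\circ h=\sigma m\circ e$. Applying $\tau$ and $\varepsilon$ gives $f'\varepsilon_x\circ\tau h=\varepsilon_z\circ\tau e$. Hence $f'$ is epic, and by the first step it is the cokernel of $\ker f$. Thus $\X$ is abelian.

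Finally let $f:x\to y$ be a filtered colimit of monomorphisms $f_j:x_j\to y_j$, and put $w_j=\ker\sigma f_j$. The composite $\tau w_j\to Gx_j\to x_j$ is killed by $f_j$, so it is zero. If $g:z\to x$ satisfies $fg=0$, then $\sigma g$ factors through $\ker\sigma f=\varinjlim w_j$. Hence $g\varepsilon_z=\varepsilon_x\circ Gg=0$, and $g=0$. So filtered colimits are exact.
\end{proof}

The following is a form of Gabber's argument in \cite[Proposition 2.14]{De}.

\begin{lem}\label{lem:finite}
A Grothendieck category having a generator $Z$ with $\dim\End(Z)<\infty$ is finite, and $Z$ has finite length.
\end{lem}

\begin{proof}
A subobject $W\subset Z$ is determined by $\Hom(Z,W)\subset\End(Z)$, so $Z$ has finite length. Hence there are finitely many simple objects, and every object is the union of its finite length subobjects.

Fix a simple object $S$. Consider the finite length objects having a unique maximal subobject, with quotient $S$. Each is a quotient of $Z$, so there is one, $P_S$, of maximal length. Given an epimorphism $W\to P_S$, choose a minimal finite length subobject $W'\subset W$ mapping onto $P_S$. Every proper subobject of $W'$ maps into the maximal subobject of $P_S$. So $W'$ is among the objects considered, and $W'\to P_S$ is invertible by maximality.

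Thus $P_S$ is projective and is a summand of $Z$. The sum of the $P_S$ is a compact projective generator with finite-dimensional endomorphism algebra.
\end{proof}

\begin{lem}\label{lem:onesided}
Let $\C$ be a monoidal presheaf category. If $\BG(\C)$ is monoidal, then $\M\tens\N$ is Grothendieck for all presheaf module categories $\M$ (right) and $\N$ (left). If $\C$ is finite and $\Bf(\C)$ is monoidal, the same holds for finite $\M,\N$.
\end{lem}

\begin{proof}
Put $\X=\M\tens\N$. The product of the bimodule categories $\C\boxtimes\M$ and $\N\boxtimes\C$ is $\C\boxtimes\X\boxtimes\C$, which is therefore Grothendieck. A nonzero compact projective $P\in\C\boxtimes\C$ gives cocontinuous functors $\Vect\to\C\boxtimes\C\to\Vect$ with composite $\End(P)\otimes-$. This composite has the identity as a direct summand. Tensor with $\X$ and apply Lemma \ref{lem:retract}.
\end{proof}

\section{Gluing Along Oplax Functors}\label{sec:glue}

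\subsection{Two test categories}
Let $F:\N_1\to\N_2$ be a cocontinuous oplax functor between presheaf left module categories, with structure maps $f_{c,x}:F(cx)\to cF(x)$. With $x\in\N_1$ and $y,z\in\N_2$, define
\[
\N=\{(x,y,\ u:Fx\to y)\},\qquad
\mc{L}=\{(x,y,z,\ Fx\xrightarrow{u}y\xrightarrow{v}z)\ :\ vu=0\}.
\]
Let $c\in\C$ act componentwise, replacing $u$ by $(cu)f_{c,x}$ and $v$ by $cv$. The oplax axioms make $\N$ and $\mc{L}$ left module categories. We often omit $u$ and $v$ from the notation.

Kernels and colimits in both categories are computed componentwise. Let $p\in\N_1$ and $q\in\N_2$ range over the compact projective objects. Then $(p,Fp)$ and $(0,q)$ are compact projective generators of $\N$, while $(p,Fp,0)$, $(0,q,q)$ and $(0,0,q)$ are compact projective generators of $\mc{L}$. So both are presheaf categories. They are finite module categories if the data are finite.

\begin{prop}\label{prop:glue}
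If $\N^\vee\tens\mc{L}$ is abelian, then $F$ is strong.
\end{prop}

\begin{proof}
For a presheaf category $\mc{K}$ put $\widehat{\mc{K}}=\Fun(\mc{K}^\vee,\Vect^{op})$. This is $2$-functorial for cocontinuous functors. If $\mc{K}$ consists of the functors $\mc{P}^{op}\to\Vect$, then $\widehat{\mc{K}}$ consists of the functors $\mc{P}^{op}\to\Vect^{op}$. Composing with $V\mapsto V^*$ gives a conservative cocontinuous functor $\mc{K}\to\widehat{\mc{K}}$, which commutes with all cocontinuous functors. We suppress it from the notation.

The category $\N$ is the category of presheaves on a triangular matrix category whose off-diagonal entry is the bimodule defining $F$. Hence $\widehat{\N}$ consists of triples $(x,y,u:Fx\to y)$ with $x\in\widehat{\N}_1$ and $y\in\widehat{\N}_2$, and $\C$ acts by the same formula as before.

By \eqref{eq:bal}, the category $\mc{H}=\Fun_\C(\mc{L},\widehat{\N})$ is abelian. An object $W\in\mc{H}$ has two components $W_i:\mc{L}\to\widehat{\N}_i$, which are strong module functors. Cokernels in $\mc{H}$ are computed pointwise and componentwise, and a pointwise monomorphism is a monomorphism. We do not assume that kernels are pointwise.

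Define four objects of $\mc{H}$ by their values at $(x,y,z)$:
\[
Y=(0,y),\qquad R=(x,y,u),\qquad Q=(x,0),\qquad Z=(0,z).
\]
The evident morphism $i:Y\to R$ is monic with cokernel $Q$. Since $vu=0$, there is a morphism $g=(0,v):R\to Z$. Let $\kappa:K\to R$ be the kernel of $g$ in $\mc{H}$.

\emph{Step 1: if $W\subset U$ in $\mc{H}$ and $U_1=0$, then $W_1=0$.}
The subobject $(0,W_2)\subset W$ has quotient $(W_1,0)$. Hence $(W_1,0)$ embeds in $U/(0,W_2)$. The latter has zero first component, so this embedding is the zero morphism.

\emph{Step 2: $\kappa_1$ is invertible.}
The morphisms $g$ and $gi$ have the same cokernel $(0,\coker v)$, hence the same image. Therefore $K+Y=R$, and $K\cap Y\to K\to Q\to0$ is exact. By Step 1, $K\cap Y$ has zero first component. So $K_1\to Q_1=R_1$ is invertible.

\emph{Step 3: $K(0,y,0)=0$.}
Let $E$ be the module endofunctor of $\mc{L}$ given by $E(x,y,z)=(0,y,y)$, with $v=\id$. Let $e=(0,\id,v):E\to\id$, a module transformation. The morphism $gE$ is invertible and $g\kappa=0$, so $\kappa E=0$. Hence in $\mc{H}$
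\[
\kappa\circ Ke=Re\circ\kappa E=0.
\]
As $\kappa$ is monic, $Ke=0$. At the object $(0,y,0)$ the morphism $e$ is epic, and $K$ preserves epimorphisms. This proves the claim.

\emph{Step 4: $f_{c,x}$ is invertible.}
Let $j(x)=(x,Fx,0)$, with $u=\id$. By Step 2 we may write
\[
Kj(x)=(x,\ Gx,\ \alpha_x:Fx\to Gx),\qquad \kappa_{j(x)}=(\id,\ \beta_x:Gx\to Fx).
\]
Since $\kappa_{j(x)}$ is a morphism of $\widehat{\N}$, we have $\beta_x\alpha_x=\id$.

By Step 3 and right exactness, $K$ inverts every projection $(x,y,0)\to(x,0,0)$. It therefore inverts $(\id,f_{c,x},0):j(cx)\to c\,j(x)$. Composing with the module structure of $K$ gives an isomorphism $t:Kj(cx)\to c\,Kj(x)$. Because $\kappa$ is a module transformation, $t$ has the form $(\id,t_2)$ with
\[
(c\beta_x)\,t_2=f_{c,x}\,\beta_{cx}.
\]
Because $t$ is a morphism of $\widehat{\N}$, we also have
\[
t_2\,\alpha_{cx}=(c\alpha_x)\,f_{c,x}.
\]
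Hence $\beta_{cx}\,t_2^{-1}(c\alpha_x)$ is inverse to $f_{c,x}$ in $\widehat{\N}_2$. Since $\N_2\to\widehat{\N}_2$ is conservative, $F$ is strong.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}
For oplax functors of left module categories, apply Proposition \ref{prop:glue}. Its hypothesis holds by Lemma \ref{lem:onesided} in case (1), and by assumption in case (2). Reversing the tensor product of $\C$ gives the result for right module categories.

If $F:\N_1\to\N_2$ is lax, then its transpose $\N_2^\vee\to\N_1^\vee$, $\lambda\mapsto\lambda F$, is oplax, with structure maps $\lambda(cF(-))\to\lambda F(c\,-)$. These are therefore invertible for all $\lambda\in\N_2^\vee$. Such functors $\lambda$ jointly detect isomorphisms, so $F$ is strong. \qed

\section{Splittings and Tensor Products}\label{sec:split}

All of our sufficiency statements come from one weakening of cp-rigidity. Regard $\C\boxtimes\C$ as a bimodule category through the outer actions.

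\begin{defn}
A \emph{splitting} of a Grothendieck monoidal category $\C$ consists of cocontinuous bimodule functors $\delta:\C\to\C\boxtimes\C$ and $\rho:\C\boxtimes\C\to\C$, together with a bimodule transformation $\varepsilon:\rho\delta\to\id$ whose components are epic. If $\C$ is finite, the splitting is \emph{finite} when $\delta(\unit)$ has finite length.
\end{defn}

\begin{prop}\label{prop:split}
If $\C$ has a splitting, then $\BG(\C)$ is monoidal. If $\C$ is finite and has a finite splitting, then $\Bf(\C)$ is monoidal as well.
\end{prop}

\begin{proof}
Let $\M,\N$ be Grothendieck and put $\X=\M\tens\N$. Applying $\M\tens-\tens\N$ to the splitting gives $\sigma:\X\to\M\boxtimes\N$, $\tau:\M\boxtimes\N\to\X$ and $\tau\sigma\to\id$. By Lemma \ref{lem:coeq}, the diagram $(\rho\delta)^2\rightrightarrows\rho\delta\to\id$ is a coequalizer. So $(\tau\sigma)^2\rightrightarrows\tau\sigma\to\id$ is a coequalizer at each $m\tens n$, and by cocontinuity at every object. Lemma \ref{lem:retract} shows that $\X$ is Grothendieck and $\sigma$ is faithful.

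In the finite case choose generators $m,n$ of finite length. Then $Z=m\tens n$ generates $\X$. The object $\sigma Z$ is the image of $\delta(\unit)$ under the finite functor $c\boxtimes d\mapsto mc\boxtimes dn$. Hence $\End(Z)\subset\End(\sigma Z)$ is finite-dimensional, and Lemma \ref{lem:finite} applies.
\end{proof}

\begin{prop}\label{prop:bimod}
Let $\D$ be cp-rigid, $T$ an algebra in $\D$, and $\pi:X\otimes T\otimes Y\to\unit$ an epimorphism. Then $\C={}_T\D_T$ has a splitting. It is finite if $\D$ is finite and $T,X,Y$ have finite length. In particular, $\D$ itself has a splitting.
\end{prop}

\begin{proof}
By \cite[Definition-Proposition 1.3]{BJS}, the product $\mu:\D\boxtimes\D\to\D$ has a right adjoint $\mu^R$ which is a cocontinuous bimodule functor. The counit $\mu\mu^R\to\id$ is epic because $\mu$ is essentially surjective.

Let $\D_T$ and ${}_T\D$ be the categories of right and left $T$-modules. Consider the $\D$-bimodule functors
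\begin{align*}
\nu&:\D\boxtimes\D\to\D_T\boxtimes{}_T\D,& a\boxtimes b&\mapsto(a\otimes X\otimes T)\boxtimes(T\otimes Y\otimes b),\\
\rho_0&:\D_T\boxtimes{}_T\D\to\D,& a\boxtimes b&\mapsto a\otimes Y\otimes X\otimes b.
\end{align*}
Then $\pi\otimes\pi$ gives an epic bimodule transformation $\rho_0\nu\to\mu$. With $\delta_0=\nu\mu^R$, we obtain an epic bimodule transformation $\rho_0\delta_0\to\id$.

For any $\D$-bimodule category $\mc{W}$, the $T$-bimodules in $\mc{W}$ form a $\C$-bimodule category under $\otimes_T$. This construction is $2$-functorial in $\mc{W}$. It sends $\D$ to $\C$ and $\D_T\boxtimes{}_T\D$ to $\C\boxtimes\C$. Applied to $\delta_0$, $\rho_0$ and the transformation above, it gives a splitting. In the finite case $\mu^R$ and $\nu$ preserve finite length.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

Propositions \ref{prop:split} and \ref{prop:bimod} show that (d) implies (a) and (b). Each of these implies (c) by Lemma \ref{lem:onesided}. We now assume (c) and prove (d).

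\subsection{The dual category}
Let $\omega$ be a fiber functor with values in $A$-bimodules. Then $\N=A\Mod$ is a finite left module category, with $cn=\omega(c)\otimes_An$. The module functor
\[
\psi:\C\to\N,\qquad c\mapsto cA,
\]
is finite, exact and faithful. It therefore has a finite left adjoint $\varphi$. This adjoint is oplax, hence strong by Theorem \ref{thm:strong}.

Let $\D=\Fun_\C(\N,\N)$, with tensor product given by composition and written as juxtaposition. Then $T=\psi\varphi$ is an algebra in $\D$, with unit $\eta:\unit\to T$.

\begin{lem}
$\D$ is a finite monoidal category. Its finite length objects are the finite functors.
\end{lem}

\begin{proof}
By (c) and Remark \ref{rem:lfp}, $\X=\N^\vee\tens\N$ is Grothendieck. Here $\N^\vee$ is the category of right $A$-modules, and $Z=A\tens A$ is a generator of $\X$. Applying $\N^\vee\tens-$ to $\varphi\dashv\psi$ gives an adjunction $\varphi_*\dashv\psi_*$, where $\psi_*:\N^\vee\to\X$ sends $A$ to $Z$. Thus
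\[
\End(Z)=\Hom_{\N^\vee}(\varphi_*\psi_*A,A)=\Hom_{\N^\vee}\bigl(A\,\varphi\psi(\unit),A\bigr)
\]
is finite-dimensional. By Lemma \ref{lem:finite}, $\X$ is finite and $Z$ has finite length.

The universal property of $\X$ gives $\D\simeq\Fun(\X,\Vect)$, so $\D$ is finite. An object $G$ has finite length exactly when its value on $Z$, which is $G(A)$, is finite-dimensional.
\end{proof}

\begin{lem}\label{lem:duals}
$\D$ is cp-rigid, and $G\eta:G\to GT$ is monic for every $G\in\D$.
\end{lem}

\begin{proof}
Consider the functor
\[
\D\to\Fun_\C(\C,\N)\simeq\N,\qquad G\mapsto G\psi\mapsto G(A).
\]
Its right adjoint is precomposition with $\varphi$, and the unit of this adjunction is $G\eta$. The functor is faithful, so the unit is monic.

The right adjoint is cocontinuous, so $G\mapsto G(A)$ preserves compact projective objects. Let $G$ be compact projective. Then its right adjoint $\Hom_A(G(A),-)$ is a finite functor. It is lax, hence strong by Theorem \ref{thm:strong}. So $G$ has a right adjoint in $\D$.

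The same argument applies to the right module category $\N^\vee$, because $c\mapsto Ac$ is also finite, exact and faithful. Transposition identifies $\D$ with $\Fun_\C(\N^\vee,\N^\vee)$ and reverses composition. Hence $G$ also has a left adjoint in $\D$.
\end{proof}

The next step is an instance of the structure theorem for Hopf bimodules.

\begin{lem}
There is a monoidal equivalence $\C^{rev}\simeq{}_T\D_T$.
\end{lem}

\begin{proof}
We have $\C^{rev}\simeq\Fun_\C(\C,\C)$. Since $\psi$ is faithful, the counit $\varphi\psi\to\id$ is epic. Lemma \ref{lem:coeq} then gives
\[
\varphi\otimes_T\psi=\mathrm{coeq}(\varphi\psi\varphi\psi\rightrightarrows\varphi\psi)\simeq\id_\C.
\]
Together with $\psi\varphi=T$, this shows that $U\mapsto\psi U\varphi$ is a monoidal equivalence $\Fun_\C(\C,\C)\to{}_T\D_T$, with inverse $B\mapsto\varphi\otimes_TB\otimes_T\psi$.
\end{proof}

Condition (d) is unchanged by reversing tensor products, so the following lemma completes the proof. We adapt the classical argument, by the Auslander transpose, that a pure monomorphism with finitely presented cokernel splits.

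\begin{lem}
The unit of $\D$ is a quotient of $TP$ for some $P$ of finite length.
\end{lem}

\begin{proof}
By Lemma \ref{lem:duals}, $\eta$ is monic. Choose a presentation $P_1\xrightarrow{a}P_0\to\coker\eta\to0$ by projective objects of finite length. Lift it to $b_0:P_0\to T$ and $b_1:P_1\to\unit$ with $b_0a=\eta b_1$. Then $T$ is the pushout of $a$ and $b_1$.

Let $P_i^*$ be the right adjoint of $P_i$, so that $\Hom(P_iU,V)=\Hom(U,P_i^*V)$. Let $\beta_0:\unit\to P_0^*T$ and $\beta_1:\unit\to P_1^*$ correspond to $b_0$ and $b_1$. The relation $b_0a=\eta b_1$ becomes
\[
(a^*T)\,\beta_0=(P_1^*\eta)\,\beta_1.
\]
Put $G=\coker(a^*:P_0^*\to P_1^*)$. The relation shows that $\unit\xrightarrow{\beta_1}P_1^*\to G\to GT$ is zero. Since $G\to GT$ is monic, $\beta_1$ lands in the image of $a^*$.

Choose an epimorphism $p:P\to\unit$ with $P$ projective of finite length. Then $\beta_1p=a^*\gamma$ for some $\gamma:P\to P_0^*$. The corresponding morphism $h:P_0P\to\unit$ satisfies $h\circ aP=p\circ b_1P$. As $TP$ is the pushout of $aP$ and $b_1P$, we obtain a morphism $TP\to\unit$ through which $p$ factors. It is therefore epic.
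\end{proof}

\subsection{Examples}

\begin{remark}\label{rem:fiber}
If $-\otimes P$ is exact for a projective generator $P$ of $\C$, then the left action of $\C$ on itself is a fiber functor. In that case $\D=\C^{rev}$, and (a)--(d) are equivalent to cp-rigidity of $\C$.

Condition (d) by itself also provides a fiber functor. Indeed ${}_T\D_T$ acts on ${}_T\D$. For a projective generator $P$ of $\D$, the object $T\otimes P$ is a projective generator of ${}_T\D$, and $c\mapsto c\otimes_T(T\otimes P)=c\otimes P$ is exact and faithful. So among all finite monoidal categories, (d) describes exactly those which have a fiber functor and for which $\Bf(\C)$ is monoidal.
\end{remark}

In the next two examples $R$ is a finite-dimensional commutative algebra, $T$ is a commutative $R$-algebra, and $\C=(T\otimes_RT)\Mod$ with tensor product $\otimes_T$. This is the category of $T$-bimodules in the cp-rigid category $R\Mod$, and the forgetful functor is a fiber functor.

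\begin{ex}\label{ex:good}
Let $R=k[x]/(x^2)$ and $T=R\times k$. Then $R$ is a quotient of $T$, so $\Bf(\C)$ is monoidal. The category $\C$ is a $2\times2$ matrix of categories, with $R\Mod$ in one diagonal corner and $\Vect$ elsewhere. One of the off-diagonal projective objects acts on that corner by $k\otimes_R-$, which is not exact. So $\C$ is not cp-rigid.
\end{ex}

\begin{ex}\label{ex:bad}
Let $R=k[x,y]/(x,y)^2$, $R_1=R/(x)$, $R_2=R/(y)$ and $T=R_1\times R_2$. The diagonal entries of $\C$ are $R_i\Mod$, and the other two are $\Vect$. A module endofunctor of $\N=T\Mod$ commutes with the diagonal entries, so it is given by tensoring with a pair of modules $V_i\in R_i\Mod$. Compatibility with the other entries amounts to an isomorphism $k\otimes_{R_1}V_1\simeq k\otimes_{R_2}V_2$.

Let $s_i:k\to R_i$ be the socle inclusions. The morphism $(s_1,s_2):(k,k)\to(R_1,R_2)$ is monic, and its cokernel kills $(s_1,0)$. But $(s_1,0)$ does not factor through $(s_1,s_2)$, because $\End(k,k)$ consists of scalars. Thus $\Fun_\C(\N,\N)$ is not abelian. By the proof above, (c) fails and $\Bf(\C)$ is not monoidal.
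\end{ex}

\section{Bimodule Categories over an Arbitrary Monoidal Category}\label{sec:day}

\begin{proof}[Proof of Theorem \ref{thm:day}]
If $\C$ is cp-rigid, apply Propositions \ref{prop:bimod} and \ref{prop:split}.

Conversely, suppose $\BG(\C)$ or $\Bf(\C)$ is monoidal, and let $P$ be compact projective. The left module functor $-\otimes P:\C\to\C$ preserves compact projective objects. So its right adjoint is cocontinuous, and is finite if $\C$ is finite. This adjoint is lax, hence strong by Theorem \ref{thm:strong} and Lemma \ref{lem:onesided}. The adjunction therefore lies in $\Fun_\C(\C,\C)\simeq\C^{rev}$, which means that $P$ has a dual on one side. The functor $P\otimes-$ gives the other dual.

For the last statement let $\C$ be the category of presheaves on $\mc{A}$ with Day convolution. An action of $\mc{A}$ by cocontinuous functors is the same as an action of $\C$, and likewise for balancings. The compact projective objects of $\C$ form the additive Karoubi envelope of $\mc{A}$. They are closed under $\otimes$ and include $\unit$. Since $\unit$ is compact projective, so is any dual of one of them. Hence $\C$ is cp-rigid exactly when this envelope is rigid.
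\end{proof}

\begin{remark}
The theorem applies to every tensor category $\mc{A}$, finite or not, with or without projective objects. If the actions are required to be right exact in $\mc{A}$, one obtains bimodule categories over $\mathrm{Ind}\,\mc{A}$. A balancing over $\mc{A}$ extends uniquely to $\mathrm{Ind}\,\mc{A}$, so the two relative products agree. Hence $\BG(\mathrm{Ind}\,\mc{A})$ is monoidal as well.
\end{remark}

\section{Modules over a Bialgebra}\label{sec:hopf}

Let $\C=H\Mod$. The forgetful functor $\omega:\C\to\Vect$ makes $\Vect$ a bimodule category, and $\omega$ is then a bimodule functor. Its left adjoint is $\varphi(V)=H\otimes V$. In Sweedler's notation, and with $x\in c$, the left and right oplax structures of $\varphi$ are
\[
h\otimes x\otimes v\mapsto h_1x\otimes h_2\otimes v,\qquad
h\otimes v\otimes x\mapsto h_1\otimes v\otimes h_2x.
\]
For $c=H$ these are the Galois maps of $H^{cop}$ and $H$. So both structures are strong exactly when $H$ is a Hopf algebra with bijective antipode $S$.

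A functional $\lambda$ on $H$ defines a transformation $\omega\varphi\to\id$. By the formulas above, it is a transformation of left module functors exactly when $h_1\lambda(h_2)=\lambda(h)1$, that is, when $\lambda$ is a left integral. The same holds on the right.

We use two classical facts about a Hopf algebra $H$. If $H$ has a nonzero integral, then $S$ is bijective \cite{R}. If the left $H^*$-module $H^*$ has a nonzero rational submodule, then $H$ has a nonzero integral \cite[Theorem 5.1.3]{Sw}. When $S$ is bijective, $\lambda\mapsto\lambda S$ exchanges left and right integrals.

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
Let $H$ be a Hopf algebra with nonzero left and right integrals $\lambda,\lambda'$. Identify the bimodule category $\Vect$ with $\Vect\boxtimes\Vect$, and put
\[
\delta=(\varphi\boxtimes\varphi)\,\omega,\qquad \rho=\varphi\,(\omega\boxtimes\omega).
\]
Then $\lambda\boxtimes\lambda'$ and the counit give epic bimodule transformations $\rho\delta\to\varphi\omega\to\id$. This is a splitting, so $\BG(\C)$ is monoidal by Proposition \ref{prop:split}.

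Conversely, suppose $\BG(\C)$ is monoidal. By Theorem \ref{thm:strong}, $\varphi$ is strong on both sides, so $H$ has a bijective antipode. By Lemma \ref{lem:onesided}, $\X=\Vect\tens\Vect$ is Grothendieck, with generator $Z=k\tens k$.

Applying $\Vect\tens-$ to $\varphi\dashv\omega$ gives an adjunction $\varphi_*\dashv\omega_*$, where $\omega_*:\Vect\to\X$ is $V\mapsto V\otimes Z$. The comonad $\varphi\omega$ is tensoring with the regular module coalgebra $H$. So $\varphi_*\omega_*$ is tensoring with the coalgebra $H$. Let $\eta:Z\to H\otimes Z$ be the unit at $Z$. By adjunction,
\[
H^*\to\End(Z),\qquad \lambda\mapsto(\lambda\otimes Z)\,\eta,
\]
is bijective, and it identifies composition with convolution or its opposite.

Filtered colimits in $\X$ are exact. So $Z\neq0$ is the union of the subobjects $\eta^{-1}(W\otimes Z)$, where $W\subset H$ is finite-dimensional. Hence there are a nonzero $f:Z\to Z$ and such a $W$ for which $\eta f$ factors through $W\otimes Z$. Then $(\lambda\otimes Z)\eta f$ depends only on $\lambda|_W$, so $\End(Z)f$ is finite-dimensional. After replacing $H$ by $H^{cop}$ if necessary, we have found a nonzero finite-dimensional left ideal $I\subset H^*$.

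Choose a basis $g_j$ of $I$ and elements $h^j\in H$ with $g_i(h^j)=\delta_{ij}$. For $g\in I$ and $\lambda\in H^*$,
\[
\lambda*g=\sum_j(\lambda*g)(h^j)\,g_j=\sum_j\lambda\bigl(h^j_1\,g(h^j_2)\bigr)\,g_j .
\]
Thus $I$ is rational, and $H$ has a nonzero integral.
\end{proof}

\begin{ex}
For any group $\Gamma$, the coefficient of the identity is an integral on $k\Gamma$. So the Grothendieck bimodule categories over all representations of $\Gamma$ form a monoidal $2$-category. For infinite $\Gamma$ this category of representations is not cp-rigid, since the regular representation has no dual. On the other hand, let $H=k[x]$ with $x$ primitive, in characteristic $0$. Then $H^*$ is a power series ring and has no nonzero finite-dimensional ideal. So $\BG(H\Mod)$ is not monoidal, although $H$ is a commutative and cocommutative Hopf algebra.
\end{ex}

\end{document}
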